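\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\df}{def}
\newcommand{\rev}{\overleftarrow}

\begin{document}

\begin{center}
{\Large\bfseries The dynamics of splitter networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\medskip

\noindent{\bfseries Abstract:} Couëtoux, Gastaldi and Naves described
the conveyor belts of Factorio by a continuous steady-state, and asked
how it compares with the discrete game. We answer this question for
belts that carry individual items between toggling splitters. We
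attach to each splitter a \emph{defect}, an explicit function of its
four steady-state throughputs. When all defects vanish, the long-run
throughputs of the terminals are within $O(m/L)$ of the steady-state,
for every network of $m$ belts of length at least $L$ and every
initial configuration. Both the rate and the condition are optimal: a
splitter of positive defect can lose a fixed amount of throughput,
however long its belts are. We deduce that the universal balancer works
on discrete items, that the Beneš network is not throughput-unlimited
on them, and that any network can be made to follow its steady-state
with four times as many splitters. In general, approximating the
discrete throughput is PSPACE-complete, even when only two splitters
have four ports.

\section{Introduction}

Networks that move indivisible objects through finite buffers are
usually designed from a fluid picture: one computes an equilibrium of
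rates and trusts the real system to follow it. The conveyor belts of
the video game Factorio are a clean instance. Items travel along belts
and queue up when they cannot leave. Belts meet at splitters, which
move as many items as they can and alternate between two belts
whenever they have a choice.

Couëtoux, Gastaldi and Naves~\cite{CGN} gave the fluid picture for
these networks. They defined a steady-state, computed it in polynomial
time, and used it to prove that several designs balance their load.
Their steady-state is a static object. It is specified by local rules
and is not derived from the motion of the items. They point out that
applying their results to the game requires understanding the
disparities between the two, and leave this open.

Such disparities exist, and they are not small. Take a single splitter
whose first incoming belt always has an item and whose first outgoing
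belt always has room. The second incoming belt brings an item every
four ticks, and the second outgoing belt frees a place every four
ticks. The steady-state has throughput $5/4$. But if these two events
are two ticks apart, the splitter never sees two items and two free
places at once, and its throughput is $1$. Longer belts do not help.

Our goal is to show that this is the only obstruction. We determine
exactly which throughputs expose a splitter to it. When no splitter is
exposed, we prove that the discrete network follows its steady-state,
with an error of optimal order. The result holds for arbitrary directed
graphs. There, rounding errors may circulate forever, belts may keep
filling and emptying, and the configuration need not converge. The
error bound is nonetheless linear in the size of the network. We then
show that two exposed splitters are enough to simulate any
polynomial-space computation.

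When no belt ever fills up, a toggling splitter is a
rotor-router~\cite{HP}, or a balancer in the sense of counting
networks~\cite{AHS}, and such networks are known to stay close to their
linear counterparts. These results rest on the order of arrivals being
irrelevant, which is false in the example above. For continuous flows
with blocking, the standard tool is $\ell_1$-contraction. It goes back
to Kružkov~\cite{Kru}, and has been applied to monotone flow networks
by Como, Lovisari and Savla~\cite{CLS} and to traffic junctions, see
for instance~\cite{Hol}. Continuous junction models were derived from
discrete ones for a single three-way junction in~\cite{CF,Car}.
Hahne~\cite{Hah} and Musacchio and Walrand~\cite{MW} proved, for other
queueing models where each flow has a fixed route, that long-run rates
approach a fluid prediction as the buffers grow. On the Factorio side,
Leue~\cite{Leu} checked small balancers with Petri nets, and players
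have observed that the belts of the game can compute~\cite{Har}. We
know of no earlier bound relating the discrete and continuous
throughputs of a general splitter network.

The rest of this section gives the definitions and states the results.
Section~\ref{sec:links} describes belts by counters, and
Section~\ref{sec:proof} proves the convergence theorem.
Section~\ref{sec:lower} shows that it is optimal,
Section~\ref{sec:balancers} applies it to balancers, and
Section~\ref{sec:hard} contains the hardness result. We close with some
perspectives in Section~\ref{sec:persp}.

\subsection{Splitter networks and their runs}

A \emph{splitter network} is a directed graph $G=(I\uplus S\uplus O,E)$.
An \emph{input} $i\in I$ is incident to a single arc, which leaves it,
and an \emph{output} $o\in O$ to a single arc, which enters it. Inputs
and outputs are the \emph{terminals}, and have \emph{capacities}
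$c:I\cup O\to[0,1]$. A \emph{splitter} $s\in S$ has a set $\delta^-(s)$
of one or two incoming arcs and a set $\delta^+(s)$ of one or two
outgoing arcs. These are its \emph{ports}. We keep the numbering
of~\cite{CGN} for the rules below.

\begin{definition}[\cite{CGN}]
A \emph{steady-state} is a function $t:E\to[0,1]$ together with a
partition of $E$ into \emph{fluid} and \emph{saturated} arcs, such that
\begin{enumerate}[label=R\arabic*,start=3,nosep]
\item if $e$ leaves an input $i$, then $t(e)\le c(i)$, with equality if $e$ is fluid;
\item if $e$ enters an output $o$, then $t(e)\le c(o)$, with equality if $e$ is saturated;
\item $t(\delta^-(s))=t(\delta^+(s))$ for every splitter $s$;
\item a saturated arc of $\delta^-(s)$ maximizes $t$ on $\delta^-(s)$;
\item a fluid arc of $\delta^+(s)$ maximizes $t$ on $\delta^+(s)$;
\item if $e\in\delta^-(s)$ is saturated and $f\in\delta^+(s)$ is fluid, then $t(e)=1$ or $t(f)=1$.
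\end{enumerate}
\end{definition}

For a terminal $x$, we write $t(x)$ for the throughput of its arc. It
is proved in~\cite{CGN} that a steady-state exists, that one can be
found in polynomial time, and that all steady-states agree on the
terminals.

For the discrete model, each arc $e$ is a \emph{belt} of $L_e\ge2$
cells, each holding at most one item. We set $L=\min_e L_e$. Each
terminal has a \emph{schedule}, the set of ticks at which it is open.

\begin{definition}
A \emph{run} starts from an arbitrary placement of items. Each tick
$\tau=1,2,\ldots$ has two phases.
\begin{enumerate}[label=(\roman*),nosep]
\item Every item that has an empty cell somewhere ahead of it on its
  belt advances by one cell. A belt is then \emph{ready} if its last
  cell is occupied. It is \emph{free} if its first cell is empty, and
  \emph{blocked} otherwise.
\item An open input puts an item on its belt if the belt is free. An
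  open output takes an item from its belt if the belt is ready. A
  splitter with $r$ ready incoming belts and $b$ free outgoing belts
  moves $\min\{r,b\}$ items from the last cells of the former to the
  first cells of the latter.
\end{enumerate}
\end{definition}

A splitter must choose an outgoing belt when $(r,b)=(1,2)$, and an
incoming belt when $(r,b)=(2,1)$. It \emph{toggles} if its successive
choices of each kind alternate. For $\sigma\ge1$, a run is
\emph{$\sigma$-regular} if all splitters toggle and, among any $n$
consecutive ticks, the number at which a terminal $x$ is open is within
$\sigma$ of $c(x)n$.

Let $N_x(T)$ be the number of items that pass through the terminal $x$
in the first $T$ ticks. The \emph{deviation} of a run from a
steady-state $t$ is
\[
  \limsup_{T\to\infty}\ \sum_{x\in I\cup O}\left|\frac{N_x(T)}{T}-t(x)\right|.
\]

\subsection{Convergence to the steady-state}

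\begin{definition}
Given a steady-state and a splitter $s$, let $w=t(\delta^-(s))$. Let $X$
be the largest throughput entering $s$ and $Y$ the largest throughput
leaving $s$. The \emph{defect} of $s$ is
\[
  \df(s)=\max\Bigl\{0,\ \min\bigl\{w-1,\ X+Y-1-\tfrac w2\bigr\}\Bigr\}.
\]
We write $\df(t)=\sum_{s\in S}\df(s)$.
\end{definition}

The defect vanishes when $s$ has at most three ports, as $w\le1$ in that
case. It also vanishes when the two incoming throughputs are equal, or
when the two outgoing throughputs are equal. In the example above it is
$1/4$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every splitter network
with capacities and every steady-state $t$, the deviation of every
$\sigma$-regular run is at most
\[
  C\left(\frac{\sigma|E|}{L}+\df(t)\right).
\]
\end{theorem}

We prove a finite-time version, which assumes nothing about the choices
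or the schedules. Each splitter has two \emph{error sequences}, one for
each kind of choice. They equal $+1$ or $-1$ according to the belt
chosen, and $0$ at ticks without such a choice. The error sequence of a
terminal $x$ equals $1-c(x)$ when $x$ is open and $-c(x)$ otherwise. The
\emph{unfairness} $\eta(T)$ is the largest absolute value of the sum of
an error sequence over a union of at most $T/L$ intervals of
$\{1,\ldots,T\}$.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that for every steady-state $t$,
every run and every $T\ge L$,
\[
  \sum_{x\in I\cup O}\bigl|N_x(T)-t(x)T\bigr|\ \le\
  C\Bigl(|E|\,\eta(T)+\df(t)\,T+\sum_{e\in E}L_e\Bigr).
\]
\end{theorem}

A $\sigma$-regular run has $\eta(T)\le\sigma T/L$, so
Theorem~\ref{thm:main} follows. Random runs are covered as well.

\begin{corollary}\label{cor:random}
Suppose that the splitters choose by tossing fair coins and that each
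terminal $x$ is open with probability $c(x)$ at each tick, all
independently. Then the deviation is almost surely
$O\bigl(|E|\sqrt{(\log L)/L}+\df(t)\bigr)$.
\end{corollary}

The proof assigns to each arc a number, its \emph{surplus}. For a fluid
arc, this is essentially the largest amount by which the run exceeds
the steady-state on a set of ticks. We show that a splitter of defect
zero creates almost no surplus. Summing over the splitters cancels the
inner arcs and leaves a bound on the terminals. With arbitrary sets of
ticks, this would be Kružkov's entropy argument. That argument is
useless here, because splitting indivisible items makes an error at
each tick. We only allow unions of $k\approx T/L$ intervals, on which a
toggle errs by $O(k)$. This is a relative of the truncated
variation~\cite{Loc}, whose connection with reflected paths is
studied in~\cite{Mil}. The difficulty is that the network has cycles,
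so the number of intervals must not grow from one arc to the next. Each
jam of a belt may require a new interval. We show that the items stored
in the jam pay for its removal.

\subsection{Lower bounds on the deviation}

Both terms of Theorem~\ref{thm:main} are optimal up to a constant
factor. In particular, the zero set of the defect cannot be enlarged.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Consider a single splitter whose inputs have capacities $X\ge x$
  and whose outputs have capacities $Y\ge y$, with $X+x=Y+y$. Let $t$ be
  a steady-state equal to these capacities, and suppose $\df(t)>0$. For
  all belt lengths, there is an $O(1)$-regular run whose total
  throughput is at most $X+x-\frac23\df(t)$.
\item For all $m$ and $L\ge2$, there is a network of $m$ belts of length
  $L$, with $\df(t)=0$, that has a $1$-regular run of deviation
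  $2m/(L+2)$.
\end{enumerate}
\end{theorem}

\subsection{Balancers}

A \emph{balancer} gives the same throughput to all its outputs when they
have capacity $1$. It is \emph{throughput-unlimited} if its total
throughput is $\min\{c(I),c(O)\}$ for all capacities. It is
\emph{universal} if moreover there are always $\alpha,\beta$ with
$t(i)=\min\{c(i),\alpha\}$ on the inputs and $t(o)=\min\{c(o),\beta\}$ on
the outputs. In~\cite{CGN}, the Beneš network is shown to be
throughput-unlimited, and a universal network with $n$ inputs, $n$
outputs and $O(n\log n)$ splitters is built for $n$ a power of two. We
can now tell which of these guarantees hold for discrete items.

\begin{theorem}\label{thm:balancers}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Every network $G$ can be transformed into a network $G'$, with the
  same terminals and at most $4|S|$ splitters, such that for all
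  capacities, every $\sigma$-regular run of $G'$ has deviation
  $O(\sigma|E|/L)$ from the steady-state of $G$.
\item For all capacities, every $\sigma$-regular run of the universal
  network with $n\ge2$ inputs has deviation $O(\sigma n\log n/L)$.
\item The Beneš network with $8$ inputs has $1$-regular runs, with
  arbitrarily long belts, in which five inputs and five outputs are
  always open and the total throughput is $4$.
\end{enumerate}
\end{theorem}

\subsection{Complexity of the discrete throughput}

For networks without four-port splitters, Theorem~\ref{thm:main} and the
algorithm of~\cite{CGN} give the discrete throughputs within
$O(\sigma|E|/L)$ in polynomial time. One may hope to handle all networks
by amending rule R8. Unless $\mathrm P=\mathrm{PSPACE}$, no efficiently
computable notion of steady-state can do so, even if it depends on the
belt lengths and on the initial configuration.

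\begin{theorem}\label{thm:hard}
Given a network of toggling splitters with periodic schedules, an
initial configuration listed cell by cell, and an output $o$, it is
PSPACE-complete to decide whether the long-run throughput of $o$ is at
least $0.95$. For any fixed $q$, the problem stays hard when
$L\ge|E|^q$, only two splitters have four ports, and the throughput is
promised to be either at least $0.95$ or equal to $0.9$.
\end{theorem}

\section{Belts as pairs of counters}\label{sec:links}

Steady-states are symmetric under reversing the arcs~\cite{CGN}. Belts
are not, because items move forward slowly while a free place is felt
upstream at once. We restore the symmetry by working with a larger class
of arcs, described by cumulative counts as in Newell's traffic
model~\cite{New}.

\begin{definition}
A \emph{link} $e$ has a size $L_e$ and two integer delays
$\ell,\ell'\ge1$ with $\ell+\ell'\le L_e$. It has two counters
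$A,D:\mathbb Z\to\mathbb Z$, whose increments
$a_e(\tau),d_e(\tau)\in\{0,1\}$ are the numbers of items that enter and
leave $e$ at tick $\tau$. They satisfy
\begin{equation}\label{eq:link}
  D(\tau)\le A(\tau-\ell),\qquad A(\tau)\le D(\tau-\ell')+L_e .
\end{equation}
The link is \emph{ready} at $\tau$ if $D(\tau-1)<A(\tau-\ell)$, and
\emph{free} at $\tau$ if $A(\tau-1)<D(\tau-\ell')+L_e$.
\end{definition}

A belt is a link with $\ell=L_e-1$ and $\ell'=1$. To see this, set
$D(\tau)=0$ for $\tau\le0$, and consider that an item initially in cell
$j$ entered at tick $1-j$. By induction, after the first phase of tick
$\tau$, an item that entered at tick $\tau_0$ and has $i$ items ahead of
it is in cell $\min\{1+\tau-\tau_0,L_e-i\}$. So the belt is ready if and
only if its oldest item entered at tick $\tau-\ell$ or earlier. It is
free if and only if it was not full at the end of tick $\tau-1$.

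We prove Theorem~\ref{thm:finite} for networks of arbitrary links. This
includes plain queues ($\ell=\ell'=1$) and communication links with
credit-based flow control.

The \emph{reverse} of a run is obtained by reversing every arc,
exchanging inputs and outputs, and replacing $(A,D,\ell,\ell')$ by
$(D+L_e,A,\ell',\ell)$. This exchanges $a_e$ with $d_e$, and ready with
free. Hence it is a run of the reverse network, with the same
unfairness. Likewise, $t$ is a steady-state of the reverse network once
fluid and saturated arcs are exchanged.

A tick $\theta\ge1$ is a \emph{jam} of $e$ if $e$ is blocked at
$\theta+\ell'$, that is, if $A(\theta+\ell'-1)\ge D(\theta)+L_e$.

\begin{lemma}\label{lem:jam}
If $\theta$ is a jam of $e$, then $e$ is ready at the ticks
$\theta,\theta+1,\ldots,\theta+L_e$.
\end{lemma}

\begin{proof}
Let $0\le i\le L_e$. The counters grow by at most one per tick, so
\[
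  A(\theta+i-\ell)\ge A(\theta+\ell'-1)-\max\{\ell+\ell'-1-i,0\}
  \ge D(\theta)+\min\{i+1,L_e\}.
\]
On the other hand, $D(\theta+i-1)\le D(\theta)+\max\{i-1,0\}$, which is
strictly smaller.
\end{proof}

\section{Convergence of the throughputs}\label{sec:proof}

We fix a steady-state $t$, a run, and $T\ge L$. We write $t_e=t(e)$ and
$\eta=\eta(T)$. We may assume that every splitter has four ports. Indeed,
a missing incoming arc can be replaced by an empty fluid link from an
input of capacity $0$ that is never open. A missing outgoing arc can be
replaced by a full saturated link to such an output. With links of size
$L$, this multiplies $|E|$ and $\sum_e L_e$ by at most three, and changes
neither $\eta$ nor the defects.

\subsection{Sets of ticks with few pieces}

Sets of ticks are subsets of $[T]=\{1,\ldots,T\}$, and $W^c$ denotes
$[T]\setminus W$. The \emph{pieces} of $W$ are its maximal intervals, and
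$\kappa(W)$ is their number. For a sequence $z$, we write
$z(W)=\sum_{\tau\in W}z(\tau)$. Let
\[
  k=\lceil 6T/L\rceil,\qquad h=2T/k,\qquad
  \|z\|=\max\{z(W):\kappa(W)\le k\}.
\]
Then $h\le L/3$, $(k+1)h\le3T$, and $\|z+z'\|\le\|z\|+\|z'\|$.

\begin{lemma}\label{lem:prune}
Let $z$ take values in $[-\alpha,\beta]$, with $\alpha,\beta\ge0$. Let $W$
have at most $k+j$ pieces, where $j\ge0$, of which at most $k/2$ are
marked. There is a set $W'$ with at most $k$ pieces that contains the
marked pieces and satisfies $z(W')\ge z(W)-jh\min\{\alpha,\beta\}$. In
particular, $z(W)\le\|z\|+jh\min\{\alpha,\beta\}$.
\end{lemma}

\begin{proof}
Suppose $\kappa(W)>k$. There are at least $k$ gaps between consecutive
pieces, so one has length at most $h$. Filling it decreases $z(W)$ by at
most $\alpha h$, and we mark the merged piece if one of its two parts was
marked. There are also more than $k/2$ unmarked pieces, so one has length
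at most $h$. Deleting it decreases $z(W)$ by at most $\beta h$. We apply
the cheaper operation, at most $j$ times.
\end{proof}

All the sets over which we sum an error sequence will have $O(k)$
pieces, so these sums are $O(\eta)$. When reasoning about a vertex, we
write $P\lesssim Q$ for $P\le Q+O(\eta+\sum_eL_e)$, where $e$ ranges over
the arcs incident to that vertex and the constant is absolute. In
particular, terms $O(h)$ can be dropped.

\subsection{The surplus of an arc}

Let $\Delta_e=(a_e-t_e)([T])$. By~\eqref{eq:link}, replacing $a_e$ by
$d_e$ changes this quantity by at most $L_e$.

\begin{definition}
The \emph{surplus} of a fluid arc $e$ is
\[
  \Phi_e=\max\{(a_e-t_e)(W):\ \kappa(W)\le k,\ e\text{ is free at every tick of }W^c\}.
\]
The surplus of a saturated arc $e$ is
\[
  \Phi_e=\min\{(d_e-t_e)(V):\ \kappa(V^c)\le k,\ e\text{ is ready at every tick of }V\}.
\]
\end{definition}

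Let $\rev\Phi_e$ be the surplus of $e$ in the reverse run. The two
definitions are exchanged by reversal and complementation, hence
\begin{equation}\label{eq:rev}
  |\Phi_e+\rev\Phi_e-\Delta_e|\le L_e .
\end{equation}

We first bound the surplus from below in terms of what happens at the
head of the arc. We do so for the arcs that are fluid or have throughput
$1$. If $e$ is fluid, let $J_e$ be its set of jams in $[T]$. If $e$ is
saturated and $t_e=1$, let $J_e$ be a set $V$ attaining $\Phi_e$. In both
cases, $e$ is ready at every tick of $J_e$.

A set $U$ is \emph{$e$-closed} if it contains $J_e$ and, for every piece
$[u,v]$ of $U$ with $u>1$, the arc $e$ is not ready at $u-1$. We denote by
$j_e(U)$ the number of pieces of $U$ whose last tick is in $J_e$. The
\emph{$e$-closure} $U$ of a set $W$ is obtained from $W\cup J_e$ by
extending the pieces to the left through ticks where $e$ is ready. Every
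piece of $U$ ends in $W$ or in $J_e$. Therefore
\begin{equation}\label{eq:closure}
  e\text{ is ready on }U\setminus W,\qquad \kappa(U)\le\kappa(W)+j_e(U).
\end{equation}

\begin{lemma}\label{lem:head}
Let $e$ be an arc that is fluid or has $t_e=1$, and let $U$ be $e$-closed.
Then $j_e(U)\le k+1$ and
\[
  \Phi_e\ \ge\ (d_e-t_e)(U)+j_e(U)(1-t_e)L
  -\max\{\kappa(U)-k,0\}\,h\min\{t_e,1-t_e\}-O(L_e).
\]
\end{lemma}

\begin{proof}
If $e$ is saturated and $t_e=1$, then $j_e(U)\le\kappa(J_e)\le k+1$.
Moreover $\Phi_e=(d_e-1)(J_e)\ge(d_e-1)(U)$, as required.

Let $e$ be fluid. By Lemma~\ref{lem:jam}, if a piece of $U$ contains a jam
$\theta$, then the next piece starts after $\theta+L_e$. Hence at most
$T/L+1$ pieces contain a jam, which bounds $j_e(U)$.

To each piece $[u,v]$ of $U$ we associate the interval of integers
$[u-\ell,v^*]$. If the piece contains no jam, $v^*=v-\ell$. Otherwise
$v^*=\max\{v-\ell,\theta+\ell'\}$, where $\theta$ is its last jam. As
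$\ell+\ell'\le L_e$, these intervals are disjoint. We claim that if $u>1$,
then
\begin{equation}\label{eq:transfer}
  (a_e-t_e)([u-\ell,v^*])\ \ge\ (d_e-t_e)([u,v]),
\end{equation}
and that $(1-t_e)L_e$ can be added to the right-hand side when $v$ is a
jam.

Since $e$ is not ready at $u-1$, we have $A(u-1-\ell)\le D(u-1)$. If
$v^*=v-\ell$, then $v$ is not a jam and $A(v^*)\ge D(v)$, which
gives~\eqref{eq:transfer}. Otherwise let $q=L_e-(v-\theta)$. As $\theta$ is
a jam,
\[
  A(v^*)\ge D(\theta)+L_e\ge D(v)+q .
\]
The new interval is longer than the piece by $v^*-v+\ell$, which is
positive and at most $q$. So~\eqref{eq:transfer} holds with an extra term
$(1-t_e)q\ge0$, and $q=L_e$ when $v$ is a jam. This proves the claim. When
$u=1$, the same holds with a loss of $L_e$, because $A(-\ell)\le D(0)+L_e$.

Let $W$ be the union of these intervals and of $[1,\ell']$, intersected
with $[T]$. The intervals lie in $[1-\ell,T+\ell']$, so
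\[
  (a_e-t_e)(W)\ge(d_e-t_e)(U)+j_e(U)(1-t_e)L-O(L_e),
  \qquad\kappa(W)\le\kappa(U)+1 .
\]
Suppose that $e$ is blocked at $\tau\in[T]$. Then either $\tau\le\ell'$, or
$\tau-\ell'$ is a jam and $\tau$ lies in the interval associated with the
piece containing this jam. Thus the blocked ticks are covered by at most
$T/L+2\le k/2$ pieces of $W$. We mark these pieces and apply
Lemma~\ref{lem:prune} to $a_e-t_e$, which takes values in $[-t_e,1-t_e]$.
The resulting set is admissible in the definition of $\Phi_e$.
\end{proof}

\subsection{The surplus at a splitter}

Fix a splitter $s$, with total throughput $w$ and outgoing throughputs
$Y\ge y$. Consider a tick with $r$ ready incoming arcs and $b$ free
outgoing arcs. Let $\nu=\min\{r,b\}$ be the number of items moved. Let
$\lambda=\nu/b$ be the fair share of a free outgoing arc, with $\lambda=1$
when $b=0$. For $f\in\delta^+(s)$, let $m_f$ be the share that $f$ misses:
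$m_f=\lambda$ if $f$ is blocked, and $m_f=0$ if $f$ is free. We center
these sequences by setting
\[
  p=\lambda-Y,\qquad g_f=m_f-(Y-t_f),\qquad g=\sum_{f\in\delta^+(s)}g_f .
\]
The sequence $a_f-\lambda+m_f$ is, up to sign, half an error sequence.
Therefore
\begin{equation}\label{eq:fair}
  (a_f-t_f)(W)=(p-g_f)(W)+O(\eta)\quad\text{whenever }\kappa(W)=O(k).
\end{equation}
We also have $2p-g=\nu-w$ at every tick. The next lemma bounds the
surplus from above in terms of what happens at the tail of the arc.

\begin{lemma}\label{lem:tail}
For each $f\in\delta^+(s)$, we have $\Phi_f\lesssim\|p\|-\|g_f\|$.
\end{lemma}

\begin{proof}
Suppose that $f$ is fluid. By R7, $t_f=Y$, so $g_f=m_f$ is non-negative
and vanishes when $f$ is free. A set $W$ attaining $\Phi_f$ thus has
$g_f(W)=\|g_f\|$, and~\eqref{eq:fair} concludes.

Suppose that $f$ is saturated, hence fluid in the reverse run. Let $V_0$
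attain $\|g_f\|$. Let $U$ be the $f$-closure of $V_0^c$ in the reverse run,
and set $j=j_f(U)$ and $V=U^c$. By~\eqref{eq:closure},
$\kappa(U)\le k+1+j$, so $\kappa(V)\le k+2+j$. Moreover $V\subseteq V_0$,
and $f$ is free on $V_0\setminus V$ in the original run. There $g_f\le0$,
so $g_f(V)\ge\|g_f\|$.

Lemma~\ref{lem:head}, applied to the reverse run, gives
$\rev\Phi_f\gtrsim(a_f-t_f)(U)+j(1-t_f)(L-h)$. With~\eqref{eq:rev}
and~\eqref{eq:fair}, we get
\[
  \Phi_f\ \lesssim\ (a_f-t_f)(V)-j(1-t_f)(L-h)\ \lesssim\
  p(V)-\|g_f\|-j(1-t_f)(L-h).
\]
As $p\le1-Y\le1-t_f$, Lemma~\ref{lem:prune} gives
$p(V)\le\|p\|+(j+2)h(1-t_f)$. The result follows because $L\ge2h$.
\end{proof}

\begin{lemma}\label{lem:splitter}
For every splitter $s$,
\[
  \sum_{f\in\delta^+(s)}\Phi_f\ \lesssim\ \sum_{e\in\delta^-(s)}\Phi_e+8\df(s)\,T .
\]
\end{lemma}

\begin{proof}
Both the items and $t$ are conserved at $s$. So by~\eqref{eq:rev}, the
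statement is equivalent to the same statement for the reverse run. By R8,
either all saturated incoming arcs have throughput $1$, or all fluid
outgoing arcs do. Up to reversal we assume the former, so that
Lemma~\ref{lem:head} applies to both incoming arcs.

Let $\varepsilon=\df(s)$ and let $W$ attain $\|p\|$. As
$Y-w/2=(Y-y)/2$, one of the following two cases holds.

\medskip\noindent Case 1: $w\le1+\varepsilon$. Let $\delta^-(s)=\{e,e'\}$.
Let $U$ be obtained from $W\cup J_e\cup J_{e'}$ by extending the pieces to
the left through ticks where $e$ or $e'$ is ready. Then $U$ is both
$e$-closed and $e'$-closed, and $r\ge1$ on $U\setminus W$. Writing
$j=j_e(U)$ and $j'=j_{e'}(U)$, we have $\kappa(U)\le k+j+j'$. By
Lemma~\ref{lem:head},
\[
  \Phi_e\gtrsim(d_e-t_e)(U)+j(1-t_e)(L-h)-j'h\,t_e ,
\]
and symmetrically for $e'$. We add the two inequalities, using
$t_e\le1-t_{e'}+\varepsilon$, $t_{e'}\le1-t_e+\varepsilon$ and $L\ge2h$:
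\[
  \Phi_e+\Phi_{e'}\ \gtrsim\ (\nu-w)(U)-(j+j')h\varepsilon
  \ \ge\ (\nu-w)(U)-6\varepsilon T .
\]
Now let $\delta^+(s)=\{f,f'\}$ with $t_f=Y$. Then $g_f=m_f\ge0$, so
$\|g_f\|=m_f([T])\ge g_f(W)+m_f(U\setminus W)$. Also
$\|g_{f'}\|\ge g_{f'}(W)$. By Lemma~\ref{lem:tail},
\[
  \Phi_f+\Phi_{f'}\ \lesssim\ (2p-g)(W)-m_f(U\setminus W)
  \ =\ (\nu-w)(U)-(\nu+m_f-w)(U\setminus W).
\]
At a tick with $r\ge1$, either $\nu\ge1$, or $b=0$ and $m_f=1$. Hence
$\nu+m_f-w\ge-\varepsilon$ on $U\setminus W$, which settles this case.

\medskip\noindent Case 2: $t_e+(Y-y)/2\le1+\varepsilon$ for both arcs
$e\in\delta^-(s)$. Fix such an arc. Let $U$ be the $e$-closure of $W$, and
$j=j_e(U)$. Consider a tick where $e$ is ready. Its fair share $\nu/r$ is
at least $b/2$. If $b<2$ then $\lambda=1$, so for every value of $b$ we
have $g=2-b-(Y-y)$. Therefore
\[
  \frac\nu r-t_e\ \ge\ 1-t_e-\frac{Y-y}2-\frac g2\ \ge\ -\frac g2-\varepsilon .
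\]
On these ticks, $d_e-\nu/r$ is, up to sign, half an error sequence.
Summing over $U\setminus W$ gives
\[
  (d_e-t_e)(U)\ \gtrsim\ (d_e-t_e)(W)+\tfrac12g(W)-\tfrac12g(U)-\varepsilon T .
\]
We have $\kappa(U)\le k+j$ and $g\ge-(Y-y)$. By Lemma~\ref{lem:prune},
\[
  g(U)\le\|g\|+jh(Y-y)\le\|g\|+2jh(1-t_e+\varepsilon).
\]
We insert these two bounds in Lemma~\ref{lem:head}. The terms in $1-t_e$
add up to $j(1-t_e)(L-2h)\ge0$, and $jh\le3T$, so
\[
  \Phi_e\ \gtrsim\ (d_e-t_e)(W)+\tfrac12g(W)-\tfrac12\|g\|-4\varepsilon T .
\]
Summing over the two incoming arcs, we obtain
\[
  \sum_{e\in\delta^-(s)}\Phi_e+8\varepsilon T\ \gtrsim\ (\nu-w+g)(W)-\|g\|
  \ =\ 2\|p\|-\|g\|\ \ge\sum_{f\in\delta^+(s)}\bigl(\|p\|-\|g_f\|\bigr).
\]
Lemma~\ref{lem:tail} concludes.
\end{proof}

\subsection{The surplus at the terminals}

\begin{lemma}\label{lem:terminal}
If $e$ leaves an input, then $\Phi_e\lesssim\min\{0,\Delta_e\}$. If $e$
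enters an output, then $\Phi_e\gtrsim\max\{0,\Delta_e\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rev}, reversal exchanges the two statements. So we may assume
that $e$ is fluid.

Suppose that $e$ leaves an input $i$, with error sequence $\xi$, and let
$W$ attain $\Phi_e$. By R3, $t_e=c(i)$. Hence $a_e-t_e\le\xi$, with equality
when $e$ is free. This gives both $\Phi_e\le\xi(W)\lesssim0$ and
$\Phi_e=\Delta_e-\xi(W^c)\lesssim\Delta_e$.

Suppose that $e$ enters an output $o$, with error sequence $\xi$. Taking
$W=[T]$ shows that $\Phi_e\ge\Delta_e$. Let $U$ be the $e$-closure of the
empty set, so that $\kappa(U)\le j_e(U)\le k+1$. As $e$ is ready on $U$ and
$t_e\le c(o)$, we have $d_e-t_e\ge\xi$ on $U$. By Lemma~\ref{lem:head},
$\Phi_e\gtrsim\xi(U)\gtrsim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We identify each terminal with its arc. Each arc has one tail and one
head, so
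\[
  \sum_{o\in O}\Phi_o-\sum_{i\in I}\Phi_i=
  \sum_{s\in S}\Bigl(\sum_{f\in\delta^+(s)}\Phi_f-\sum_{e\in\delta^-(s)}\Phi_e\Bigr).
\]
By Lemmas~\ref{lem:splitter} and~\ref{lem:terminal},
\[
  M:=\sum_{o\in O}\max\{0,\Delta_o\}+\sum_{i\in I}\max\{0,-\Delta_i\}
  \ \le\ 8\df(t)T+O\Bigl(|E|\eta+\sum_eL_e\Bigr).
\]
The sum of $|\Delta_x|$ over all terminals equals
$2M+\sum_i\Delta_i-\sum_o\Delta_o$. The last difference is $O(\sum_eL_e)$,
because $t$ and the items are conserved and the network holds at most
$\sum_eL_e$ items. Finally, $N_x(T)-t(x)T$ differs from $\Delta_x$ by at
most the size of the link at $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Each error sequence is a martingale difference sequence bounded by $1$.
By Azuma's inequality, its sum over a fixed subset of $[T]$ exceeds
$3T\sqrt{\ln(\mathrm eL)/L}$ in absolute value with probability at most
$2(\mathrm eL)^{-4.5T/L}$. A union of at most $T/L$ intervals is determined
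by its left ends and its right ends, so there are at most
$(\mathrm eL)^{2T/L}$ such sets. By the union bound and the Borel--Cantelli
lemma, almost surely $\eta(T)\le3T\sqrt{\ln(\mathrm eL)/L}$ for all large
$T$. We conclude with Theorem~\ref{thm:finite}.
\end{proof}

\begin{remark}
Splitters with at most three ports may also use the round-robin rule.
Under this rule, after each move of a single item, forced or not, the
toggle points to the belt that was not used. At the ticks where the
outgoing toggle changes, redefine $\lambda=1/2$ and $m_f=0$ for both
outgoing arcs. Then $a_f-\lambda+m_f$ alternates between $1/2$ and $-1/2$
on these ticks and vanishes elsewhere. So~\eqref{eq:fair} holds with error
$O(k)$, and Lemma~\ref{lem:tail} and Case~1 go through unchanged. Incoming
toggles are handled by reversal. Thus Theorem~\ref{thm:main} remains true.
\end{remark}

\section{Lower bounds on the deviation}\label{sec:lower}

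We return to belts made of cells, and use two observations repeatedly. A
belt that ends a tick with at most one empty cell is ready at the next
tick. A belt that ends a tick with an empty last cell is free at the next
tick. In particular, an initially full belt that is refilled whenever it
is free is always ready. An initially empty belt whose items are removed
as soon as they reach its last cell is always free.

Let $s$ be a toggling splitter with incoming belts $e,e'$ and outgoing
belts $f,f'$. An \emph{item is due} at tick $\tau$ if an item entered $e'$
at tick $\tau-L_{e'}+1$. A \emph{hole is due} at $\tau$ if an item left $f'$
at tick $\tau-1$. We consider four types of \emph{blocks} of consecutive
ticks. Nothing is due at the second tick of a block.
\begin{center}
\begin{tabular}{lcll}
type & length & due at the first tick & moves\\\hline
idle & 1 & nothing & $e\to f$\\
pair & 1 & an item and a hole & $e\to f$ and $e'\to f'$\\
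item & 2 & an item & $e\to f$, then $e'\to f$\\
hole & 2 & a hole & $e\to f$, then $e\to f'$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:blocks}
Suppose that $e$ is always ready and $f$ is always free. Suppose that
initially $f'$ is full, the last cell of $e'$ is empty, and the toggles
point to $e$ and $f$. If time is partitioned into blocks, then $s$ makes
the moves listed in the table. Moreover, $e'$ is always free and $f'$ is
always ready.
\end{lemma}

\begin{proof}
We proceed by induction on the blocks. The listed moves follow from the
rules. They consume what is due in the block and use each toggle zero or
two times. Hence $f'$ never ends a tick with more than one empty cell. The
last cell of $e'$ is occupied at the end of a tick only in the middle of
an item block. The cell behind it is then empty, as no item is due at the
next tick. So $e'$ is not full and no other item is delayed.
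\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $w=X+x$ and $\rho=\max\{0,(2x+2y-1)/3\}$. Then
\[
  w-1-\rho=\min\Bigl\{w-1,\ \tfrac23\bigl(X+Y-1-\tfrac w2\bigr)\Bigr\}
  \ge\tfrac23\df(t)>0 .
\]
In particular, $\rho<w-1\le\min\{x,y\}$. We use pair, item, hole and idle
blocks with frequencies $\rho$, $x-\rho$, $y-\rho$ and $1+3\rho-2x-2y$ per
tick. These numbers are non-negative, and the blocks fill exactly one tick
per unit of time. We start with an idle block. We then order the blocks by
giving the key $i/\varphi$ to the $i$th block of a type of frequency
$\varphi>0$. In every interval of ticks, the number of blocks of each type
is then within $O(1)$ of its frequency times the length of the interval.

We open the input of $e'$ and the output of $f'$ exactly when needed for
the items and holes to be due as prescribed. The first items are initially
on $e'$. These two schedules are $O(1)$-regular, with rates $x$ and $y$.

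According to the table, $e$ loses items at rate $1+\rho-x<X$. It starts
full, and we open its input at each tick following such a loss, so that
$e$ is always ready. Similarly, $f$ receives items at rate $1+\rho-y<Y$. It
starts empty, and we open its output whenever an item reaches the last
cell, so that $f$ is always free. We complete these two schedules to rates
$X$ and $Y$ by adding an evenly spread fraction of the remaining ticks,
which keeps them $O(1)$-regular. By Lemma~\ref{lem:blocks}, the total
throughput is $1+\rho\le w-\frac23\df(t)$.

(ii) Take $m$ disjoint belts, initially empty, each from an input to an
output of capacity $(L+1)/(L+2)$. Modulo $L+2$, the input is closed at tick
$0$ and the output at tick $L$. In each period, the belt fills up during
ticks $1,\ldots,L$, is blocked at tick $L+1$, and receives nothing at tick
$L+2$. The $L-2$ items left at that point leave during the first $L-2$ ticks
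of the next period. So each terminal has throughput $L/(L+2)$, while its
steady-state throughput is its capacity.
\end{proof}

\section{Balancers in the discrete model}\label{sec:balancers}

\begin{proof}[Proof of Theorem~\ref{thm:balancers}]
(i) Consider a splitter with incoming arcs $e_1,e_2$ and outgoing arcs
$f_1,f_2$. Replace it by four splitters $u_1,u_2,v_1,v_2$ and the four arcs
$u_iv_j$, where $e_i$ enters $u_i$ and $f_j$ leaves $v_j$. Doing so for every
four-port splitter gives a network $G'$ in which all defects vanish. By
Theorem~\ref{thm:main}, it suffices to check that a steady-state of $G'$
restricts to a steady-state of $G$.

Conservation is clear. For R7, let $f_1$ be fluid. We may assume
$t(f_1)<1$. By R8 at $v_1$, each arc $u_iv_1$ is fluid or has throughput $1$.
In both cases $t(u_iv_1)\ge t(u_iv_2)$, and summing over $i$ gives
$t(f_1)\ge t(f_2)$. Rule R6 is symmetric. For R8, suppose that $e_i$ is
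saturated, $f_j$ is fluid, and both have throughput less than $1$. Then
$t(u_iv_j)<1$. This arc violates R8 at $u_i$ if it is fluid, and at $v_j$ if
it is saturated.

(ii) The four-port splitters of the universal network form two Beneš
networks. When $c(I)\le c(O)$, the steady-state built
in~\cite[Section~4.2]{CGN} makes all arcs between consecutive columns of
these two networks fluid, and the arcs of their second halves all have the
same throughput. So each splitter of a last column has equal incoming
throughputs, and every other four-port splitter has equal outgoing
throughputs. Hence $\df(t)=0$. The network is its own reverse and the
defect is invariant under reversal, so the same holds when $c(I)\ge c(O)$.
Theorem~\ref{thm:main} applies.

(iii) This network has a middle column of four splitters, with two
butterflies of width four on its left and two on its right. Each butterfly
consists of two columns of two splitters. Each middle splitter has one port
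on each butterfly. On each side, we call one butterfly \emph{heavy} and keep
its four terminals open. We call the other \emph{light} and keep exactly one
of its terminals open. At a middle splitter, $e$ and $f$ are the arcs of the
heavy butterflies, and $e'$ and $f'$ those of the light ones.

The heavy left butterfly starts full, so its belts are always ready. The
heavy right butterfly starts empty, so its belts are always free. The light
left butterfly starts empty. It receives one item per tick, and its toggles
send one item every four ticks to each arc $e'$. The light right butterfly
starts full. It loses one item per tick, and its toggles take one item every
four ticks from each arc $f'$. We choose the lengths of the arcs $e'$ modulo
$4$ so that items are due two ticks after holes. Then Lemma~\ref{lem:blocks}
applies at each middle splitter, and there is no pair block. So each of
these four splitters moves one item per tick.
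\end{proof}

\section{Hardness of the discrete throughput}\label{sec:hard}

By Lemma~\ref{lem:blocks}, a four-port splitter can detect whether an item
and a hole are due at the same tick. We encode values in the timing of
items, and let a single splitter evaluate all the gates of a circuit, one
after the other.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The run is deterministic, and its states have polynomial size. Its eventual
cycle can therefore be found and traversed in polynomial space, which gives
the throughput.

For hardness, consider Boolean variables $x_1,\ldots,x_n$ that are updated
in parallel as follows. Each index $i$ comes with two indices
$\alpha(i),\beta(i)$ and a value $\gamma_i\in\{0,2\}$. We set
$z_i=x_{\alpha(i)}+x_{\beta(i)}$, and the next value of $x_i$ is the indicator
$[z_i\ne\gamma_i]$. This is an OR gate or a NAND gate. The next value of
$z_i$ is
\[
  z_i'=[z_{\alpha(i)}\ne\gamma_{\alpha(i)}]+[z_{\beta(i)}\ne\gamma_{\beta(i)}].
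\]
Given the initial values and the promise that $z_1$ is eventually constant,
it is PSPACE-hard to decide whether this constant is $0$. Indeed, take a
polynomial-space machine that always halts, and write one of its steps as a
layered circuit of such gates. Feed the last layer into the first, initialize
the gates by evaluating the circuit on the initial configuration, and let
$z_1$ be twice the acceptance bit. By adding unused variables, we may assume
$n\equiv7\pmod9$.

\medskip\noindent\emph{Tests.} Let $s$ be a splitter as in
Lemma~\ref{lem:blocks}, where $e$ is a full belt from an input that is always
open. We divide time into \emph{slots} of ten ticks, with positions
$0,\ldots,9$. The belt $f'$ leads to an output that is open at position $3$
only, so a hole is due at position $4$ of every slot. In an \emph{empty} slot,
no item is due. In a \emph{test} of $z_j$ against $\gamma\in\{0,1,2\}$, one item
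is due, at position $4+2(z_j-\gamma)$. In all cases, the slot is partitioned
into blocks. If it is a test with $z_j=\gamma$, it contains a pair block and $f$
receives ten items. Otherwise $f$ receives nine items, with a \emph{gap} at
position $5$.

\medskip\noindent\emph{Rounds.} A \emph{round} has $N$ slots, grouped into one
\emph{frame} for each index $i$. The frame of $i$ consists of the following
slots, in this order:
\begin{itemize}[nosep]
\item two tests of $z_{\alpha(i)}$ against $\gamma_{\alpha(i)}$, and two tests of
  $z_{\beta(i)}$ against $\gamma_{\beta(i)}$;
\item a number of empty slots;
\item eight tests, in which each of $z_{\alpha(i)}$ and $z_{\beta(i)}$ is tested
  twice against each of the two other values.
\end{itemize}
Exactly four of these twelve tests contain a pair block, whatever $z$ is.
Hence the number of items that $f$ receives during a frame does not depend on
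$z$, and $f$ receives $9N+4n$ items per round. We choose $N$ so that
$9N+4n=2^m$, where $m$ is a multiple of $6$. This is possible because
$4n\equiv2^m\equiv1\pmod9$. Each frame $i\ge2$ gets $12n$ empty slots, and
frame $1$ gets all the remaining ones. We take the least $m$ for which frame
$1$ has at least $12n+\lceil N/2\rceil$ empty slots. Then $2^m=O(n^2)$.

The first four tests of frame $i$ produce exactly $2z'_i$ gaps. Fix an empty
slot of this frame. The number of items that $f$ receives in the round before
this slot is $u-2z_i'$, where $u$ does not depend on $z$. As $2z_i'\le4$, the
item of rank $u+1$ in the round enters $f$ at position $2z'_i$ of this slot. We
call this item a \emph{copy} of $z_i'$. Each empty slot provides a different
copy.

\medskip\noindent\emph{Routing.} The belt $f$ enters a complete binary tree of
toggling splitters of in-degree one, with $2^m$ leaf arcs. The leaf reached by
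an item is a one-to-one function of its rank modulo $2^m$. So each leaf arc
receives the item of one fixed rank in every round. To each of the $12n$
tests, say of $z_j$ against $\gamma$, we assign its own copy of $z'_j$. We merge
the corresponding leaf arcs into $e'$ by a binary tree of splitters of
out-degree one.

All belts have length $L$, except for the leaf arcs of the assigned copies.
Their lengths are chosen so that a copy entering $f$ at position $2z_j'$ of its
slot is due at position $4+2(z'_j-\gamma)$ of its test, $R$ rounds later. The
required travel time does not depend on $z'_j$ and is at least $10N(R-1)$. So
for a suitable $R$, polynomial in $n$ and $L$, all lengths are at least $L$.

\medskip\noindent\emph{Readout.} We add a second splitter of the same kind,
with its own input and output on its belts $e$ and $f'$. Its belt $f$ leads to
the output $o$, which is always open. In each round, $\lceil N/2\rceil$ of its
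slots are tests of $z_1$ against $0$, and the others are empty. These tests are
fed by further copies of $z'_1$, in the same way as above. All unused leaf arcs
lead to outputs that are always open.

\medskip\noindent\emph{Correctness.} We initialize the trees in the state they
would reach, from the empty state, if $s$ had already emitted $R$ rounds whose
copies encode the initial vector $z$. Such a round is obtained by placing
$2z_i$ gaps in the first four tests of frame $i$, and $8-2z_i$ gaps in the last
eight. Two items never reach a merging splitter at the same tick, since they
would then be due at the same tick. Hence no item waits in the trees, and the
belts $f$ are always free. By Lemma~\ref{lem:blocks} and induction on time, the
tests of round $r=0,1,\ldots$ apply to the vector $z$ obtained after
$\lfloor r/R\rfloor$ updates.

If $z_1$ is eventually $0$, then at least half the slots of the second splitter
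have no gap, and $o$ has throughput at least $0.95$. Otherwise every slot
eventually has a gap, and the throughput is $0.9$. The network has $O(n^2)$
arcs whatever $L$ is, so we may take $L=|E|^q$.
\end{proof}

\section{Perspectives}\label{sec:persp}

The steady-state describes long belts correctly when the defects vanish, and
this condition can be checked in polynomial time. Designers who want a
guarantee for all capacities can enforce it with three-port splitters.

The capacities in Theorem~\ref{thm:lower}(ii) depend on $L$. For a fixed network
with fixed capacities, fixed $\sigma$ and no defect, is the deviation exactly
zero once the belts are long enough? For random runs, we do not know whether
the rate of Corollary~\ref{cor:random} can be improved to $O(|E|/L)$.

Our model idealizes the game: belts have a single lane, items sit on whole
cells, and splitters store nothing. Theorem~\ref{thm:finite} tolerates any
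choice rule of small unfairness. The losses at four-port splitters and the
hardness proof, on the other hand, use the exact toggling rule and a chosen
initial configuration. Does Theorem~\ref{thm:hard} hold for networks that
start empty, or with a single four-port splitter?

Finally, steady-states are also defined in~\cite{CGN} for splitters with
priorities. Lemma~\ref{lem:head} does not depend on how the splitters choose,
so it applies to them too. What is the defect of a priority splitter?

\begin{thebibliography}{99}

\bibitem{AHS} J.~Aspnes, M.~Herlihy and N.~Shavit. Counting networks.
\emph{Journal of the ACM} 41(5):1020--1048, 1994.

\bibitem{Car} P.~Cardaliaguet. A microscopic derivation of a traffic flow model
on a junction with two entry lines. arXiv:2409.01047, 2024.

\bibitem{CF} P.~Cardaliaguet and N.~Forcadel. Microscopic derivation of a traffic
flow model with a bifurcation. arXiv:2111.07619, 2021.

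\bibitem{CLS} G.~Como, E.~Lovisari and K.~Savla. Throughput optimality and
overload behavior of dynamical flow networks under monotone distributed
routing. arXiv:1308.1993, 2013.

\bibitem{CGN} B.~Couëtoux, B.~Gastaldi and G.~Naves. The steady-states of splitter
networks. In \emph{FUN 2024}, LIPIcs 291, 9:1--9:14. Full version:
arXiv:2404.05472.

\bibitem{Hah} E.~L.~Hahne. Round-robin scheduling for max-min fairness in data
networks. \emph{IEEE Journal on Selected Areas in Communications}
9(7):1024--1039, 1991.

\bibitem{Hol} Y.~Holle. Entropy dissipation at the junction for macroscopic
traffic flow models. arXiv:2105.15003, 2021.

\bibitem{HP} A.~E.~Holroyd and J.~Propp. Rotor walks and Markov chains. In
\emph{Algorithmic Probability and Combinatorics}, Contemporary Mathematics 520,
105--126, 2010.

\bibitem{Kru} S.~N.~Kružkov. First order quasilinear equations in several
independent variables. \emph{Mathematics of the USSR-Sbornik} 10(2):217--243,
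1970.

\bibitem{Leu} A.~Leue. \emph{Verification of Factorio belt balancers using Petri
nets}. Bachelor's thesis, TU Darmstadt, 2021.

\bibitem{Loc} R.~Łochowski. On truncated variation of Brownian motion with drift.
\emph{Bulletin of the Polish Academy of Sciences, Mathematics} 56:267--281,
2008.

\bibitem{Har} MatthaeusHarris. Factorio belts are Turing-complete.
\texttt{reddit.com/r/factorio/comments/lc25cx}.

\bibitem{Mil} P.~Miłoś. Exact representation of truncated variation of Brownian
motion. arXiv:1311.2415, 2013.

\bibitem{MW} J.~Musacchio and J.~Walrand. Fluid limits to analyze long-term flow
rates of a stochastic network with ingress discarding. arXiv:1307.3860, 2013.

\bibitem{New} G.~F.~Newell. A simplified theory of kinematic waves in highway
traffic, part I: general theory. \emph{Transportation Research Part B}
27(4):281--287, 1993.

\end{thebibliography}

\end{document}
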